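\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\dist{\operatorname{dist}}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CLAIM}{Claim}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}

\begin{document}
\title{A short proof of the Erd\H{o}s-P\'osa property of chordless cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hole is an induced cycle with at least four vertices. Kim and Kwon gave a polynomial-time algorithm that finds, in any graph, either $k+1$ vertex-disjoint holes or $\mathcal{O}(k^2\log k)$ vertices meeting all holes. We give a short proof of their theorem. A shortest hole splits into $21$ sets whose members are far apart once a clique is removed. For one such set at a time, deleting some edges turns the problem into one about ordinary cycles and paths, whose chords can be ignored. Apart from Menger's theorem, the only result used without proof is the lemma of Simonovits on disjoint cycles in cubic graphs.
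\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Graphs are finite and simple unless we call them multigraphs, and \emph{disjoint} always means vertex-disjoint. The \emph{Erd\H{o}s-P\'osa property} for a class $\mathcal{C}$ of graphs asserts the existence of a function $f$ such that, whatever the graph $G$ and the positive integer $k$, one of the following holds:
\begin{itemize}
\item $G$ has $k+1$ disjoint subgraphs that belong to $\mathcal{C}$;
\item some set of at most $f(k)$ vertices meets all subgraphs of $G$ that belong to $\mathcal{C}$.
\end{itemize}
The name comes from the theorem of Erd\H{o}s and P\'osa~\cite{EP} that for cycles the best such function has order $k\log k$. Simonovits~\cite{Sim} reproved it by growing a maximal subgraph with degrees $2$ and $3$, now called a frame. Similar theorems are known for long cycles~\cite{MNSW} and for cycles through a prescribed vertex set~\cite{KKM,PW}; see~\cite{RT} for a survey.

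This paper concerns the version for induced subgraphs. A \emph{hole}, or \emph{chordless cycle}, is an induced cycle with at least four vertices, and a graph without holes is \emph{chordal}. Motivated by the \textsc{Chordal Vertex Deletion} problem, Jansen and Pilipczuk~\cite{JP} asked whether holes have the Erd\H{o}s-P\'osa property. Kim and Kwon proved that they do.

\begin{THM}[Kim and Kwon~\cite{KK}]\label{thm:main}
For suitable constants $c_1$ and $c_2$, the following can be done in polynomial time. On input a graph $G$ and a positive integer $k$, output either $k+1$ disjoint holes of $G$ or a set of at most $c_1k^2\log k+c_2$ vertices that meets every hole of $G$.
\end{THM}

The proof in~\cite{KK} reduces to the case where a shortest hole $C$ meets all holes. It then divides the holes into four types and studies how each type can run alongside $C$. The shortest earlier proof that we know is due to Huynh and Kwon~\cite{HK}. They prove a stronger theorem, on holes of length at least $6$ in $C_4$-free graphs, using two types instead of four, and they point out that their argument shortens further if written for holes only. Both proofs grow a frame from $C$ whose ears must satisfy non-adjacency conditions and are selected by extremal rules. For packings of pairwise non-adjacent holes, see the recent work~\cite{CMPRR}, where the hitting set consists of neighborhoods rather than single vertices.

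Our proof of Theorem~\ref{thm:main} rests on two steps that, to our knowledge, are new. First, we do not treat $C$ as a whole. We split it into $21$ sets of mutually distant vertices and handle these sets one at a time. After this the cycle $C$ plays no further role, so there is no need to understand how other holes run alongside it. Second, for each vertex $x$ of the current set, we keep just one edge from $x$ to each component of its neighborhood. Every remaining cycle through $x$ then contains a hole on its vertex set, whatever its chords are. Hence standard frame arguments apply, with no non-adjacency conditions and no extremal choice of ears.

The other ingredients are known, and we include their short proofs. The induction on shortest holes and the clique of vertices dominating $C$ come from~\cite{KK}, and Lemmas~\ref{lem:hole}, \ref{lem:three} and~\ref{lem:distance} are variants of lemmas there. Greedy packings of the holes near $C$ appear in~\cite{KK,HK}. Proposition~\ref{prop:cycles} is, up to constants, the theorem of Pontecorvi and Wollan~\cite{PW}, and is proved by the frame method as in their work. Lemma~\ref{lem:tree} and the forest used in Proposition~\ref{prop:paths} follow the treatment of $A$-paths by Bruhn, Heinlein and Joos~\cite{BHJ}.

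Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:overview} derives Theorem~\ref{thm:main} from two statements and outlines their proofs. One of them is proved in Section~\ref{sec:structure}, and the other in Sections~\ref{sec:local} and~\ref{sec:nonlocal}.

\section{Preliminaries}\label{sec:prelim}

We write $N_G(v)$ for the set of neighbors of $v$, $N_G[v]$ for $N_G(v)\cup\{v\}$, and $\dist_G$ for distance in $G$. The subgraph induced by a vertex set $S$ is $G[S]$, and $G-S$ is $G[V(G)\setminus S]$. For a vertex set $X$, an \emph{$X$-cycle} is a cycle, not necessarily induced, that meets $X$. Logarithms are binary.

By the algorithmic form of Menger's theorem (see~\cite{Diestel}), one can find in polynomial time two internally disjoint paths between two given vertices, if they exist. So one can search in polynomial time for a cycle through two given vertices. The same holds for a $(u,v)$-path through a given vertex, as one sees by adding a new vertex adjacent to $u$ and $v$. A shortest hole can also be found in polynomial time: for each induced path $uvw$, compute a shortest $(u,w)$-path in $G-(N_G[v]\setminus\{u,w\})$.

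For $k\ge 2$, put $s_k:=4k(\log k+\log\log k+4)$.

\begin{THM}[Simonovits~\cite{Sim}; see {\cite[Lemma 2.3.1]{Diestel}}]\label{thm:sim}
Let $k\ge2$. A cubic multigraph with at least $s_k$ vertices has $k$ disjoint cycles, and they can be found in polynomial time.
\end{THM}

By suppressing vertices of degree $2$, the same conclusion holds for a graph whose degrees are all $2$ or $3$ and which has at least $s_k$ vertices of degree $3$.

We will use the following criterion to produce holes.

\begin{LEM}\label{lem:hole}
Let $v$ be a vertex of a graph $G$. If $G-v$ is connected and $G[N_G(v)]$ has at least two components, then $G$ has a hole.
\end{LEM}
\begin{proof}
Among the paths of $G-v$ that join two different components of $G[N_G(v)]$, choose a shortest one. It is induced, it has length at least $2$, and none of its internal vertices is adjacent to $v$. Together with $v$ it forms a hole.
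\end{proof}

\begin{LEM}\label{lem:tree}
Let $S$ be a set of leaves in a tree of maximum degree at most $3$. One can find in polynomial time $\lfloor \abs{S}/2\rfloor$ disjoint paths in the tree, each joining two vertices of $S$.
\end{LEM}
\begin{proof}
We may assume that $\abs{S}$ is even. Pair up $S$ arbitrarily, and take the symmetric difference of the edge sets of the paths joining the pairs. In the resulting forest, the vertices of $S$ have degree $1$. All other vertices have even degree, hence degree $0$ or $2$. Its nontrivial components are the required paths.
\end{proof}

\section{Terminology and a proof overview}\label{sec:overview}

A set $X\subseteq V(G)$ is \emph{scattered} in $G$ if there is a possibly empty clique $D\subseteq V(G)\setminus X$ such that
\begin{itemize}
\item every vertex of $D$ is adjacent to every vertex of $X$, and
\item $\dist_{G-D}(x,x')\ge 5$ for all distinct $x,x'\in X$.
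\end{itemize}
We call $D$ a \emph{witness} for $X$. The set $X$ remains scattered in every induced subgraph $G'$ that contains it, with witness $D\cap V(G')$.

Put $\mu_k:=5s_{k+1}+24k$. The proof consists of the following two statements.

\begin{THM}\label{thm:core}
Let $X$ be a scattered set in a graph $G$ such that $G-X$ is chordal. Given $G$, $X$, a witness $D$ and a positive integer $k$, one can find in polynomial time either $k+1$ disjoint holes or a set of at most $\mu_k$ vertices meeting all holes.
\end{THM}

\begin{PROP}\label{prop:split}
The vertex set of a shortest hole of a graph can be partitioned into at most $21$ scattered sets. The sets and their witnesses can be found in polynomial time.
\end{PROP}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting from $G$, repeatedly find a shortest hole and delete its vertices, until the graph is chordal. If more than $k$ holes are found, we are done. Otherwise apply Proposition~\ref{prop:split} to each hole, in the graph in which it was found. List the resulting sets as $X_1,\ldots,X_t$, with those from earlier holes first. Then $t\le 21k$.

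Let $G_j:=G-(X_1\cup\cdots\cup X_{j-1})$, so that $G_1=G$ and $G_{t+1}$ is chordal. The set $X_j$ is scattered in $G_j$, because $G_j$ is an induced subgraph of the graph in which the corresponding hole was found.

For $j=t+1,t,\ldots,1$ we construct a set $T_j\subseteq V(G_j)$ such that $G_j-T_j$ is chordal and $\abs{T_j}\le (t+1-j)\mu_k$. Begin with $T_{t+1}:=\emptyset$. Given $T_{j+1}$, the set $X_j$ is scattered in $G_j-T_{j+1}$, and deleting it leaves the chordal graph $G_{j+1}-T_{j+1}$. So Theorem~\ref{thm:core} applies to $G_j-T_{j+1}$ and $X_j$. If it returns $k+1$ disjoint holes, these are holes of $G$ and we stop. If it returns a vertex set, we add this set to $T_{j+1}$ to obtain $T_j$.

In the end $T_1$ meets all holes of $G$, and $\abs{T_1}\le 21k\mu_k$. This is at most $c_1k^2\log k+c_2$ for suitable constants.
\end{proof}

In the rest of this section and in Sections~\ref{sec:local} and~\ref{sec:nonlocal}, the input $(G,X,D,k)$ of Theorem~\ref{thm:core} is fixed. For $x\in X$, define
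\[
N_x:=N_G(x)\setminus D \qquad\text{and}\qquad B_x:=\{v\in V(G)\setminus D:\dist_{G-D}(x,v)\le 2\}.
\]
A \emph{piece at $x$} is the vertex set of a component of $G[N_x]$. Two facts follow at once from the hypotheses.
\begin{enumerate}[(F1)]
\item The sets $B_x$ are pairwise disjoint. In particular $B_x\cap X=\{x\}$ and $N_x\cap X=\emptyset$.
\item Every hole $H$ meets $X$. If $x\in V(H)\cap X$, then every vertex of $V(H)\cap D$ is a neighbor of $x$ on $H$. As $D$ is a clique, $H$ therefore has at most one vertex in $D$.
\end{enumerate}

A hole is \emph{local} if its vertex set lies in $B_x\cup D$ for some $x\in X$. Local holes are handled greedily in Section~\ref{sec:local}. For the other holes we use the graph $G^*$ obtained from $G-D$ as follows:
\begin{quote}
for every $x\in X$ and every piece $K$ at $x$, delete all but one of the edges between $x$ and $K$.
\end{quote}
Edges inside a piece are not affected, by (F1). For $d\in D$, a \emph{$d$-path} is a path of $G^*$ such that
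\begin{itemize}
\item its first vertex $x$ belongs to $X$,
\item its second vertex lies in a piece at $x$ that contains no neighbor of $d$, and
\item its last vertex is adjacent to $d$ in $G$.
\end{itemize}
In Section~\ref{sec:nonlocal} we show that every $X$-cycle of $G^*$ yields a hole, and so does every $d$-path together with $d$. We then pack or hit each of these two kinds of objects. Finally, we check that a slight enlargement of the hitting sets meets all holes.

\section{Structural properties of a shortest hole}\label{sec:structure}

In this section $G$ is any graph, $C$ is a shortest hole of $G$, and $D$ is the set of vertices adjacent to every vertex of $C$.

\begin{LEM}\label{lem:three}
For every $v\in V(G)\setminus D$, the set $N_G[v]$ contains at most three vertices of $C$.
\end{LEM}
\begin{proof}
This is clear if $v\in V(C)$. Suppose that $v\notin V(C)$ has at least four neighbors on $C$. Since $v\notin D$, there is a subpath $Q$ of $C$ of length at least $2$ whose ends are the only neighbors of $v$ on $Q$. It misses at least two vertices of $C$, so $Q$ and $v$ form a hole shorter than $C$, a contradiction.
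\end{proof}

\begin{LEM}\label{lem:distance}
If $p,q\in V(C)$ and $\dist_C(p,q)\ge 11$, then $\dist_{G-D}(p,q)\ge 5$.
\end{LEM}
\begin{proof}
Suppose that $P$ is a $(p,q)$-path of length at most $4$ in $G-D$, and let $Q$ be a shortest $(p,q)$-path in $C$. Then $P$ has at most three internal vertices, while $Q$ has at least ten. By Lemma~\ref{lem:three}, some internal vertex $w$ of $Q$ is neither equal nor adjacent to an internal vertex of $P$.

In $G[V(P)\cup V(Q)]$, the vertex $w$ has exactly two neighbors, these are non-adjacent, and deleting $w$ leaves a connected graph. By Lemma~\ref{lem:hole}, there is a hole with at most $\abs{V(Q)}+3\le \abs{V(C)}/2+4$ vertices. Since $\abs{V(C)}\ge 22$, this hole is shorter than $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
If $C$ has length $4$, use singletons with empty witnesses. Otherwise $D$ is a clique, because two non-adjacent vertices of $D$ and two non-adjacent vertices of $C$ would form a hole of length $4$. Each vertex of $C$ is within distance $10$ in $C$ of at most $20$ others. So we can greedily color $V(C)$ with $21$ colors such that distinct vertices of the same color have distance at least $11$ in $C$. By Lemma~\ref{lem:distance}, every color class is scattered with witness $D$.
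\end{proof}

\section{Hitting all local holes}\label{sec:local}

We return to the input $(G,X,D,k)$ of Theorem~\ref{thm:core}.

\begin{LEM}\label{lem:local}
One can find in polynomial time either $k+1$ disjoint holes or a set $T_{local}\subseteq X\cup D$ of at most $2k$ vertices that meets all local holes.
\end{LEM}
\begin{proof}
By (F1) and (F2), a hole inside $B_x\cup D$ contains $x$, no other vertex of $X$, and at most one vertex of $D$. Greedily construct a maximal family of disjoint local holes. We may assume that it has at most $k$ members. Let $T_{local}$ consist of the vertices of $X\cup D$ on these members, so that $\abs{T_{local}}\le 2k$.

A hole $H$ inside $B_x\cup D$ shares a vertex with some member of the family, say one inside $B_{x'}\cup D$. If the shared vertex is in $D$, it belongs to $T_{local}$. Otherwise $x=x'$ by (F1), and then $x\in V(H)\cap T_{local}$.
\end{proof}

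\section{Hitting all non-local holes}\label{sec:nonlocal}

The next lemma is the reason for passing to $G^*$.

\begin{LEM}\label{lem:yield}
If $Z$ is an $X$-cycle of $G^*$, then $G[V(Z)]$ has a hole. If $d\in D$ and $P$ is a $d$-path, then $G[V(P)\cup\{d\}]$ has a hole.
\end{LEM}
\begin{proof}
Let $x\in V(Z)\cap X$. All neighbors of $x$ in $G[V(Z)]$ belong to $N_x$, and its two neighbors on $Z$ lie in different pieces at $x$, by the definition of $G^*$. So Lemma~\ref{lem:hole} applies to $G[V(Z)]$ and $x$.

Now let $x$ be the first vertex of $P$, and let $K$ be the piece at $x$ containing the second. The graph $G[V(P)\cup\{d\}]-x$ is connected. The neighborhood of $x$ in $G[V(P)\cup\{d\}]$ lies in $N_x\cup\{d\}$, meets $K$ and contains $d$. No edge joins $K$ to $(N_x\cup\{d\})\setminus K$, so Lemma~\ref{lem:hole} applies again.
\end{proof}

\subsection{Hitting all $X$-cycles}

This subsection uses no property of $G^*$ or $X$. A reader who knows the theorem of Pontecorvi and Wollan~\cite{PW} may skip it.

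\begin{PROP}\label{prop:cycles}
One can find in polynomial time either $k+1$ disjoint $X$-cycles of $G^*$ or a set $T_{cycle}$ of at most $\frac52 s_{k+1}+2k$ vertices that meets all $X$-cycles of $G^*$.
\end{PROP}
\begin{proof}
We work in $G^*$. A \emph{frame} is a subgraph $W$ in which all degrees are $2$ or $3$ and all cycles meet $X$. An \emph{ear} of $W$ is a path of positive length whose ends have degree $2$ in $W$, and which has no other vertex and no edge in $W$. An ear is \emph{useful} if it meets $X$ or its ends lie in different components of $W-X$.

Adding to a frame either a useful ear or an $X$-cycle disjoint from it gives a larger frame. Both can be searched for in polynomial time, as noted in Section~\ref{sec:prelim}. Starting from the empty graph, we obtain a frame $W$ to which neither can be added.

Let $V_3$ be the set of vertices of degree $3$ in $W$. By Theorem~\ref{thm:sim} we may assume that $\abs{V_3}<s_{k+1}$. We may also assume that at most $k$ components of $W$ are cycles. Then $W-V_3$ has at most $\frac32\abs{V_3}+k$ components. Let $S$ consist of $V_3$ and one vertex of $X$ from each component of $W-V_3$ that meets $X$. A cycle of $W$ that meets a component of $W-V_3$ contains all of it. Hence
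\begin{itemize}
\item[$(\ast)$] every cycle of $W$ meets $S\cap X$.
\end{itemize}

Let $R$ be the set of vertices $u\in V(W)\setminus V_3$ such that some $X$-cycle $Z_u$ meets $W$ exactly in $u$. The set $R$ and one such cycle for each $u\in R$ can be found in polynomial time. These cycles are pairwise disjoint. Indeed, suppose that $Z_u$ meets $Z_v$, where $u\ne v$. Follow $Z_v$ from $v$ until it first meets $Z_u$, necessarily at a vertex outside $W$. Then continue to $u$ along an arc of $Z_u$ that meets $X$; at least one of the two arcs does. This gives a useful ear, a contradiction. So we may assume that $\abs{R}\le k$, and then $T_{cycle}:=S\cup R$ has the required size.

Suppose that an $X$-cycle $Z$ avoids $T_{cycle}$. By the choice of $W$ and $R$, it meets $W$ in at least two vertices, all of degree $2$ in $W$. These vertices cut $Z$ into edges of $W$ and ears. No ear is useful, so each of these ears avoids $X$ and has its ends joined by a path in $W-X$. Take $x\in V(Z)\cap X$. It lies on none of the ears, so both edges of $Z$ at $x$ belong to $W$. Replacing each ear by a path in $W-X$ with the same ends turns $Z-x$ into a walk in $W-x$ between the two neighbors of $x$. Thus $W$ has a cycle through $x$ all of whose vertices in $X$ lie on $Z$. As $Z$ avoids $S$, this contradicts $(\ast)$.
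\end{proof}

\subsection{Hitting all $d$-paths}

\begin{PROP}\label{prop:paths}
One can find in polynomial time either $k+1$ disjoint holes of $G$ or a set $T_{path}$ of at most $9k$ vertices that meets every $d$-path for every $d\in D\setminus T_{path}$.
\end{PROP}
\begin{proof}
We grow a forest $F\subseteq G^*$ of maximum degree at most $3$ and a set $T_{path}$, both initially empty. Throughout, $T_{path}$ will contain every vertex of $F$ that lies in $X$ or has degree other than $2$ in $F$.

Suppose that for some $d\in D\setminus T_{path}$ there is a $d$-path $P$ avoiding $T_{path}$. This can be tested by trying all choices of $d$ and of the first edge. Since $d$ is adjacent to all of $X$, we may shorten $P$ so that none of its internal vertices is in $X$. Its first vertex $x$ lies in $X\setminus T_{path}$, and hence is not in $F$. Let $y$ be the first vertex of $P$ in $F$, or the last vertex of $P$ if $P$ avoids $F$. Add the subpath of $P$ from $x$ to $y$ to $F$, and add $x$, $y$ and $d$ to $T_{path}$. Call $x$ a \emph{source} with \emph{label} $d$. If $y$ was already in $F$, then it had degree $2$ there, so the stated properties are preserved.

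Repeat this step as long as possible. If it is performed at most $3k$ times, then $T_{path}$ is as required. Suppose instead that there are more than $3k$ sources. Later paths avoid earlier sources and labels, so every source is a leaf of $F$ and all labels are distinct.

Consider a component of $F$ with $r$ sources. If $r=1$, the component is itself a $d$-path, where $d$ is the label of its source. If $r\ge2$, Lemma~\ref{lem:tree} gives $\lfloor r/2\rfloor\ge r/3$ disjoint paths between its sources. A path in $F$ from a source with label $d$ to another source is a $d$-path, because it starts with the edge chosen at the first source and ends in $X$.

In total we obtain more than $k$ disjoint paths, each of which is a $d$-path for a different $d\in D$. As $G^*$ contains no vertex of $D$, Lemma~\ref{lem:yield} turns them into disjoint holes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

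Apply Lemma~\ref{lem:local} and Propositions~\ref{prop:cycles} and~\ref{prop:paths}. By Lemma~\ref{lem:yield}, disjoint $X$-cycles of $G^*$ give disjoint holes. So we may assume that we obtain the three sets $T_{local}$, $T_{cycle}$ and $T_{path}$. Put $Y:=T_{cycle}\cup T_{path}$ and
\[
T:=T_{local}\cup Y\cup\{x\in X: N_x\cap Y\neq\emptyset\}.
\]
The sets $N_x$ are pairwise disjoint, so
\[
\abs{T}\le 2k+2\abs{Y}\le 2k+2\left(\tfrac52s_{k+1}+11k\right)=\mu_k.
\]
Since $T\setminus Y\subseteq X\cup D$, and $N_x$ avoids $X\cup D$, we have
\begin{equation}\label{eq:intact}
N_x\cap T=\emptyset\qquad\text{for every }x\in X\setminus T.
\end{equation}

It remains to prove that $G-T$ is chordal. Suppose not, and let $H$ be a hole of $G-T$ with as few vertices in $X$ as possible. By (F2) we can choose $x\in V(H)\cap X$ and name its neighbors on $H$ as $a$ and $b$, so that no vertex of $H$ other than $b$ is in $D$. Let $K$ be the piece at $x$ that contains $a$.

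The first claim uses a standard rerouting argument for chordal graphs; compare~\cite[Lemma~8]{Gui}.

\begin{CLAIM}\label{claim:reroute}
The vertex $b$ is not in $K$ and has no neighbor in $K$.
\end{CLAIM}
\begin{proofofclaim}
Suppose otherwise, so that $G[K\cup\{b\}]$ is connected. Let $G':=G[(V(H)\cup K)\setminus\{x\}]$. As $H$ avoids $T_{local}$, it has a vertex $w\notin B_x\cup D$. This vertex has no neighbor in $K\cup\{x\}$, so its only neighbors in $G'$ are its two neighbors on $H$, which are non-adjacent. Moreover, $G'-w$ is connected: $H-\{x,w\}$ consists of a path containing $a$ and a path containing $b$, and these are joined through $K$. By Lemma~\ref{lem:hole}, $G'$ has a hole. This hole avoids $T$ by~\eqref{eq:intact}. It has fewer vertices in $X$ than $H$, because it omits $x$ and $K\cap X=\emptyset$. This contradicts the choice of $H$.
\end{proofofclaim}

\begin{CLAIM}\label{claim:connect}
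Any two vertices joined by a path in $G-(D\cup T\cup\{x\})$ are also joined by a path in $G^*-(T\cup\{x\})$.
\end{CLAIM}
\begin{proofofclaim}
An edge of the first graph that is missing from $G^*$ joins some $x'\in X\setminus (T\cup\{x\})$ to a piece $K'$ at $x'$. It can be replaced by a path in the connected graph $G^*[K'\cup\{x'\}]$, which avoids $T$ by~\eqref{eq:intact} and avoids $x$ by (F1).
\end{proofofclaim}

Let $a^*$ be the neighbor of $x$ in $G^*$ that lies in $K$. Recall from~\eqref{eq:intact} that all pieces at $x$ avoid $T$.

Suppose first that $b\notin D$. By Claim~\ref{claim:reroute}, $b$ lies in a piece at $x$ other than $K$. Let $b^*$ be the neighbor of $x$ in $G^*$ that lies in this piece. The two pieces and the path $H-x$ connect $a^*$ to $b^*$ in $G-(D\cup T\cup\{x\})$. By Claim~\ref{claim:connect}, there is an $(a^*,b^*)$-path in $G^*-(T\cup\{x\})$. With $x$ it forms an $X$-cycle of $G^*$ that avoids $T_{cycle}$, a contradiction.

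Suppose now that $b\in D$, and let $z$ be the neighbor of $b$ on $H$ other than $x$. The piece $K$ and the path $H-\{x,b\}$ connect $a^*$ to $z$ in $G-(D\cup T\cup\{x\})$. By Claim~\ref{claim:connect}, there is an $(a^*,z)$-path in $G^*-(T\cup\{x\})$. By Claim~\ref{claim:reroute}, $K$ contains no neighbor of $b$, so prefixing this path with $x$ gives a $b$-path. Both this $b$-path and $b$ avoid $T_{path}$, again a contradiction.

Hence $G-T$ is chordal. The hole $H$ was needed only for the analysis, and $T$ was computed in polynomial time. \qed

\section{Concluding remarks}

The order of $\mu_k$ in Theorem~\ref{thm:core} is best possible. Take any graph, replace each edge by a path of length $6$, and let $X$ be the set of midpoints of these paths. Then $X$ is scattered with empty witness, deleting it leaves a forest, and the holes correspond to the cycles of the original graph. So the $\Omega(k\log k)$ lower bound of Erd\H{o}s and P\'osa~\cite{EP} applies.

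The extra factor $k$ in Theorem~\ref{thm:main} arises only because we pay separately for each of up to $21k$ scattered sets. Kim and Kwon~\cite{KK} asked whether their bound can be improved, and our argument leaves this question open. An improvement along the present lines would have to share the cost among different scattered sets.

\end{document}
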